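# Every stationary sequence can be tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that there can be an infinite sequence of regular cardinals on which every sequence of stationary sets of a fixed uncountable cofinality is tightly stationary. This answers a question studied by Chen and posed by Adolf and Ben-Neria, which goes back to Foreman and Magidor. From a supercompact cardinal, the sequence can be $\langle\omega_n:n\in A\rangle$ for any prescribed infinite, coinfinite $A\subseteq\omega$. If the sequence need not lie below $\aleph_\omega$, a hypothesis weaker than a strong cardinal suffices. The main tool is Gitik's method of hiding the coordinates of a Prikry-type forcing by identifying conditions that realize the same types.

## 1. Introduction

An *algebra* is an expansion of $(H(\chi),\in,<_\chi)$ in a countable language, where $\chi$ is a large regular cardinal. Let $K$ be a set of regular cardinals of order type $\omega$. An elementary submodel $N$ of an algebra is *tight for $K$* if $K\in N$ and every function in $\prod_{\theta\in K}(N\cap\theta)$ is pointwise below a member of $N\cap\prod K$.

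A sequence $\langle S_\theta:\theta\in K\rangle$ with $S_\theta\subseteq\theta$ is *mutually stationary* if every algebra has an elementary submodel $N$ with $\sup(N\cap\theta)\in S_\theta$ for all $\theta\in K$. It is *tightly stationary* if $N$ can always be chosen tight.

Foreman and Magidor [8] introduced these notions. They proved analogues of Fodor's lemma and Solovay's splitting theorem for tight stationarity, and asked whether mutual stationarity implies it.

**Previous results.**

* Cummings, Foreman and Magidor [7] gave models with mutually stationary sequences that are not tightly stationary. Chen [5] obtained stationary sequences that are not tight from tree-like scales and from Cohen reals. Chen and Neeman [6] built a model in which every increasing $\omega$-sequence of regular cardinals carries a mutually stationary sequence that is not tight.
* From infinitely many supercompact cardinals, Ben-Neria [3] obtained a model in which every fixed-cofinality sequence of stationary subsets of the $\omega_n$'s is mutually stationary. That method does not produce tight structures.
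* The best positive results on tight stationarity are also Ben-Neria's [4]. He found sequences of cardinals on which each fixed-cofinality stationary sequence is tight *in a further generic extension*. One example is a sequence of $(+1)$-extendible cardinals. Another is a generically chosen subsequence of the $\omega_n$'s. The further extension contains new stationary sequences, which these theorems do not cover.

The following question is studied in [5] and listed as open in [1].

> Is it consistent that for some sequence $\langle\kappa_n:n<\omega\rangle$ of regular cardinals and some cofinality $\rho<\kappa_0$, all sequences of stationary sets $S_n\subseteq\kappa_n\cap\operatorname{cof}(\rho)$ are tightly stationary?

**New results.** The answer is yes, for all uncountable cofinalities at once. Let $\mathrm{TS}(K)$ be the following statement:

> For every uncountable regular $\mu<\sup K$, every sequence $\langle S_\theta:\theta\in K,\ \theta>\mu\rangle$ of stationary sets $S_\theta\subseteq\theta\cap\operatorname{cof}(\mu)$ is tightly stationary.

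**Theorem A.** Assume GCH and that there is a supercompact cardinal. Let $A\subseteq\omega$ be infinite and coinfinite. Then some forcing extension satisfies GCH and $\mathrm{TS}(\{\omega_n:n\in A\})$.

**Theorem B.** Assume GCH. Let $\langle\kappa_n:n<\omega\rangle$ be increasing with supremum $\kappa$. Suppose that each $\kappa_n$ is the critical point of an elementary embedding $j_n:V\to M_n$ with $M_n$ transitive and $\mathcal P(\kappa_n^{+n+2})\subseteq M_n$. Then there is a forcing extension in which $\mathrm{TS}(K)$ holds for some $K$ cofinal in $\kappa$. The extension preserves cardinals and GCH and adds no bounded subsets of $\kappa$.

In these models mutual and tight stationarity coincide for sequences of fixed uncountable cofinality on the given cardinals. The complement of $A$ may be arbitrarily sparse. We do not settle the case of cofinite $A$.

**Method.** Gitik [9] assigns coordinates of short extenders to his Prikry sequences. He then identifies two conditions if their coordinates at level $n$ have the same $k_n$-type, where $k_n\to\infty$. The quotient retains the sequences and forgets the assignments. He uses this to prove a chain condition.

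We use it to control a transfinite construction. Each time we extend a condition, we replace its coordinates by coordinates of the same type inside a model chosen in advance. The quotient cannot detect this replacement, and the suprema land in prescribed stationary sets. Our conditions are trees whose coordinates may depend arbitrarily on all earlier Prikry points. This allows us to handle the stationary sequences added by the forcing itself.

Two ideas come from [4]: applying Gitik's method to tight stationarity, and using embeddings whose targets are correct about stationarity. Generic embeddings obtained from Lévy collapses are used for mutual stationarity in [3].

Throughout, $q\le p$ means that $q$ is stronger than $p$.

## 2. Two lemmas in ZFC

**Lemma 1.** Let $\mu<\theta_0<\dots<\theta_l$ be regular, and let $S_e\subseteq\theta_e\cap\operatorname{cof}(\mu)$ be stationary for $e\le l$. Let $\operatorname{cl}$ be a $\subseteq$-monotone function defined on those subsets of $\theta_l$ that are the union of an ordinal and a set of size at most $\mu$. Assume that, for each $e$, $|Z|<\theta_e$ implies $|\operatorname{cl}(Z)|<\theta_e$.

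Then there are $\delta_e\in S_e$ and increasing cofinal maps $c_e:\mu\to\delta_e$ such that the sets $Z_i=\{c_e(k):e\le l,\ k\le i\}$ satisfy
$$\operatorname{cl}(Z_i)\cap\theta_e\subseteq\delta_e\qquad(i<\mu,\ e\le l).$$

*Proof.* Proceed downward from $e=l$. Put $Y_e=\bigcup_{d>e}\operatorname{ran}c_d$. Choose $\delta_e\in S_e$ closed under
$$\gamma\mapsto\sup(\operatorname{cl}(Y_e\cup\gamma)\cap\theta_e),$$
and choose $c_e$ cofinal in $\delta_e$. If $e>0$, take $\delta_e$ and all values of $c_e$ above $\theta_{e-1}$. Then $Z_i\subseteq Y_e\cup(c_e(i)+1)$, which gives the conclusion. ∎

The next lemma reduces tight stationarity to a closure property. Its treatment of finitely many exceptional coordinates is the usual argument of Baumgartner [2].

**Lemma 2.** Let $\mu<\sup K$ be uncountable and regular, and put $K_\mu=\{\theta\in K:\theta>\mu\}$. For $\theta\in K_\mu$, let $S_\theta\subseteq\theta\cap\operatorname{cof}(\mu)$ be stationary. Suppose that for every $\Phi:(\prod K)^{<\mu}\to\prod K$ there are a sequence $\vec g=\langle g_i:i<\mu\rangle$ in $\prod K$ and a cofinite $K'\subseteq K_\mu$ such that, for all $\theta\in K'$,
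$$g_i(\theta)\ge\Phi(\vec g\restriction i)(\theta)\ \text{ for all }i<\mu,\qquad\text{and}\qquad\sup_{i<\mu}g_i(\theta)\in S_\theta.$$
Then $\langle S_\theta:\theta\in L\rangle$ is tightly stationary for every infinite $L\subseteq K_\mu$.

*Proof.* Fix an algebra, with constants for $K$, $L$ and the members of $K$. For a sequence $\vec h$ in $\prod K$ of length $i<\mu$, let
$$N(\vec h)=\operatorname{Hull}(\mu\cup\{\vec h\restriction k:k\le i\}).$$
Put $\Phi(\vec h)(\theta)=\sup(N(\vec h)\cap\theta)$ for $\theta\in K_\mu$, and $\Phi(\vec h)(\theta)=0$ otherwise. Take $\vec g$ and $K'$ as in the hypothesis. We may assume that $K_\mu\setminus K'$ is a nonempty initial segment $\{\theta_0,\dots,\theta_l\}$ of $K_\mu$.

Let $N_i=N(\vec g\restriction i)$ and $N=\bigcup_{i<\mu}N_i$. Then $|N|=\mu$ and $g_i\in N_{i+1}$. For $\theta\in K'$ we have $\sup(N_i\cap\theta)\le g_i(\theta)\in N$. Hence $\sup(N\cap\theta)=\sup_i g_i(\theta)\in S_\theta$.

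Apply Lemma 1 to $S_{\theta_0},\dots,S_{\theta_l}$ with $\operatorname{cl}(Z)=\operatorname{Hull}(N\cup Z)$. Let $N'=\bigcup_i\operatorname{cl}(Z_i)$. Then $\sup(N'\cap\theta_e)=\delta_e\in S_{\theta_e}$.

Now let $\theta\in K'$. Each member of $N'\cap\theta$ has the form $t(a,\vec\xi)$ for a Skolem term $t$, some $a\in N$ and a finite tuple $\vec\xi$ from $\theta_l$. As $\vec\xi$ varies, the supremum of the values $t(a,\vec\xi)$ below $\theta$ belongs to $N\cap\theta$. So $\sup(N'\cap\theta)=\sup(N\cap\theta)$.

Finally, let $f\in\prod_{\theta\in L}(N'\cap\theta)$. Since $\mu$ is uncountable and regular, there is a single $i$ with $f(\theta)<\sup(N_i\cap\theta)\le g_i(\theta)$ for all $\theta\in L\cap K'$. Change $g_i\restriction L$ to $f(\theta)+1$ at the finitely many other coordinates. The result belongs to $N'$ and dominates $f$. Thus $N'$ is tight for $L$. ∎

## 3. The ground model for Theorem A

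Assume GCH and let $\lambda$ be supercompact. Choose $1=m_0<m_1<\cdots$ with $m_{n+1}\ge m_n+2$ and with $m_n\notin A$ for $n\ge1$. Put $l_n=m_{n+1}-m_n-2$. In the model $W$ constructed below, write
$$\eta_n=\omega_{m_n},\qquad\kappa_n=\eta_n^+,\qquad\tau_n=\kappa_n^{+l_n},\qquad\kappa=\aleph_\omega.$$
Thus $\eta_{n+1}=\tau_n^+$.

Let $R_n$ consist of the functions $r$ of size less than $\eta_n$ with $\operatorname{dom}r\subseteq[\kappa_n,\lambda)\times\eta_n$ and $r(\alpha,\xi)<\alpha$, ordered by reverse inclusion. This Lévy collapse is ${<}\eta_n$-closed and $\lambda$-c.c.

**Lemma 3.** There is a forcing extension $W$ satisfying GCH in which $\lambda$ is inaccessible and each $R_n$ forces the following. There is an elementary embedding $j:H(\tau_n^+)^W\to M$ such that:

1. $M$ is transitive and closed under sequences of length less than $\eta_n$;
2. $\operatorname{crit}j=\kappa_n$, and $j(\kappa_n^{+e})=\lambda^{+e}$ for $e\le l_n$;
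3. for $e\le l_n$, every subset of $\lambda^{+e}$ that is stationary in $M$ is stationary.

*Proof.* In $V$, choose increasing inaccessible cardinals $\kappa_n<\lambda$ and elementary embeddings
$$j_n:H(\kappa_n^{+l_n+1})\to H(\lambda^{+l_n+1})$$
with critical point $\kappa_n$ and $j_n(\kappa_n)=\lambda$. These exist by Magidor's reflection argument [10]. Indeed, the restriction of a $\lambda^{+\omega}$-supercompactness embedding $J$ to $H(\lambda^{+l_n+1})$ belongs to the target model of $J$. There it is an embedding of the required kind for $J(\lambda)$. By elementarity, there are unboundedly many choices of $\kappa_n$ below $\lambda$.

Put $\eta_0=\omega_1$ and $\eta_{n+1}=\kappa_n^{+l_n+1}$. Let $W$ be the extension by the full-support iteration of the collapses $\operatorname{Col}(\eta_n,{<}\kappa_n)$. By the standard analysis of this iteration, GCH holds in $W$ and the cardinals have the values displayed above. The iteration has size less than $\lambda$, so $\lambda$ remains inaccessible.

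Let $\mathbb C_n$ be the first $n$ steps of the iteration, and let $W_n$ be the corresponding model. Then $W$ is an extension of $W_n$ by a ${<}\eta_n$-closed forcing of size less than $\lambda$. In particular, $R_n$ is the same in $W_n$ and $W$, and $H(\tau_n^+)$ is the same in $W_{n+1}$ and $W$.

Let $H$ be $R_n$-generic over $W$. We may take $\mathbb C_{n+1}\subseteq V_{\kappa_n}$, so that $j_n$ fixes it pointwise. Moreover, $j_n(\mathbb C_{n+1})=\mathbb C_n*\operatorname{Col}(\eta_n,{<}\lambda)$ factors as $\mathbb C_{n+1}*\dot R_n$. Hence $j_n$ lifts to
$$j:H(\tau_n^+)^W\to M=H(\lambda^{+l_n+1})^{W_{n+1}[H]}.$$
Clause 2 is immediate. Clause 1 holds because every sequence of ordinals of length less than $\eta_n$ in $W[H]$ lies in $W_{n+1}$. By the product lemma, $W[H]$ is an extension of $W_{n+1}[H]$ by a forcing of size less than $\lambda$. Such a forcing preserves stationary subsets of $\lambda^{+e}$, which gives clause 3. ∎

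Work in $W$ through Section 6. For each $n$, fix an $R_n$-name for such an embedding, denoted simply by $j$. Put
$$K=\{\kappa_n^{+e}:n<\omega,\ e\le l_n\},\qquad\Pi_n=\prod_{e\le l_n}\kappa_n^{+e}.$$
The set $K$ contains $\omega_k$ for every $k\in A$ with $k\ge2$. We identify $\prod K$ with $\prod_n\Pi_n$. By GCH,
$$2^{\tau_n}<\kappa_{n+1}.\tag{1}$$

## 4. Seeds, types and a game

Fix $n$ throughout this section. A *seed of level $n$* is a triple $x=(X,r,\dot a)$, where $X\in H(\tau_n^+)$, $r\in R_n$, $\dot a\in H(\lambda^{+\omega+1})$ is an $R_n$-name, and
$$r\Vdash\dot a\in j(X).$$
Write $D(x)=X$. This set is nonempty. Let $\mathcal S_n$ be the set of seeds of level $n$.

An *arrow* $\pi:(Y,r',\dot b)\to(X,r,\dot a)$ is a function $\pi:Y\to X$ such that $r'\le r$ and $r'\Vdash j(\pi)(\dot b)=\dot a$. Arrows compose. The same function can be an arrow between many different pairs of seeds.

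An *inverse system* is a sequence $\langle x_i:i<\zeta\rangle$ of seeds with commuting arrows $x_k\to x_i$ for $i\le k<\zeta$. A *bound* for the system is a seed with arrows to all the $x_i$ that commute with the arrows of the system.

**Lemma 4.**

(a) If $c$ is a function on $D(x)$ with fewer than $\kappa_n$ values, then there is an arrow $\pi:y\to x$ such that $c\circ\pi$ is constant.

(b) Every inverse system of length less than $\eta_n$ has a bound.

*Proof.* (a) Let $x=(X,r,\dot a)$. We may assume that $c$ maps into an ordinal below $\kappa_n$. Some $r'\le r$ forces $j(c)(\dot a)=\xi$ for some $\xi<\kappa_n$. Take $y=(c^{-1}\{\xi\},r',\dot a)$ and the inclusion map.

(b) Let $x_i=(X_i,r_i,\dot a_i)$. Let $X\subseteq\prod_iX_i$ be the inverse limit, let $r=\bigcup_ir_i$, and let $\dot a$ be the canonical name for $\langle\dot a_i:i<\zeta\rangle$. By GCH, $X\in H(\tau_n^+)$. Since $\zeta<\operatorname{crit}j$ and $M$ is closed under $\zeta$-sequences, $r\Vdash\dot a\in j(X)$. The coordinate projections are the required arrows. ∎

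We call the bound constructed in (b) the *canonical bound*.

### Types

The following is a back-and-forth version of Gitik's $k$-types. Put $x\sim_0y$ if $D(x)=D(y)$. Put $x\sim_{k+1}y$ if $x\sim_ky$ and both of the following hold:

* for every arrow $\pi:x'\to x$ there is $y'\sim_kx'$ such that the same function $\pi$ is an arrow $y'\to y$;
* the same statement holds with $x$ and $y$ interchanged.

These are equivalence relations, and $\sim_0$ has at most $2^{\tau_n}$ classes. A $\sim_{k+1}$-class is determined by a $\sim_k$-class together with a set of pairs $(\pi,E)$, where $\pi\in H(\tau_n^+)$ and $E$ is a $\sim_k$-class. By induction and GCH,
$$\sim_k\text{ has at most }\tau_n^{+k+1}<\kappa\text{ classes on }\mathcal S_n.\tag{2}$$

### The game

Let $\mu<\eta_n$ be uncountable and regular, and let $x_0\in\mathcal S_n$. Suppose that for each $\nu\in D(x_0)$ and $e\le l_n$ we are given a stationary set $S_e(\nu)\subseteq\kappa_n^{+e}\cap\operatorname{cof}(\mu)$.

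The game $\mathcal G(x_0,S)$ builds an inverse system $\langle x_i:i\le\mu\rangle$. Round $i<\mu$ has three moves.

1. Player I plays an arrow $y_i\to x_i$ and a function $b_i:D(y_i)\to\Pi_n$.
2. Player II plays an arrow $\pi_i:z_i\to y_i$ and a function $h_i:D(z_i)\to\Pi_n$ with $h_i\ge b_i\circ\pi_i$ in every coordinate.
3. Player I plays a seed $x_{i+1}\sim_nz_i$ such that $\pi_i$ is an arrow $x_{i+1}\to y_i$.

The arrow $x_{i+1}\to x_i$ is the composite through $y_i$. At each limit $i\le\mu$, Player I chooses a bound $x_i$ for the system so far.

For $\nu\in D(x_\mu)$, let $\nu_i$ be its image in $D(x_i)$. Note that $D(x_{i+1})=D(z_i)$. Player I wins if
$$\sup_{i<\mu}h_i(\nu_{i+1})(e)\in S_e(\nu_0)\quad\text{for all }e\le l_n\tag{3}$$
holds for every $\nu\in D(x_\mu)$.

**Lemma 5.** Player I has a winning strategy.

*Proof.* Write $x_0=(X_0,r_0,\dot a_0)$, and fix a large regular $\chi$. For $Z\subseteq\lambda^{+l_n}$, let $\operatorname{cl}(Z)$ be the least $N\prec(H(\chi),\in,<_\chi)$ such that:

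* $N$ includes $Z\cup H(\kappa)$ and contains $\lambda$, $R_n$, $\mathcal S_n$, $x_0$ and the name for $j$;
* $N$ is closed under sequences of length less than $\eta_n$;
* $N\cap\lambda$ is an ordinal.

Since $\lambda$ is inaccessible and GCH holds, $|Z|<\lambda^{+e}$ implies $|\operatorname{cl}(Z)|<\lambda^{+e}$.

*Choosing the targets.* Let $H$ be $R_n$-generic with $r_0\in H$. By Lemma 3, $j(S_e)(\dot a_0^H)$ is a stationary subset of $\lambda^{+e}\cap\operatorname{cof}(\mu)$ in $W[H]$. Since $R_n$ adds no $\mu$-sequences of ordinals, Lemma 1 applies in $W[H]$ to these sets and to $\operatorname{cl}$, and the resulting sequences $c_e$ belong to $W$.

Thus in $W$ there are $r^*\le r_0$, ordinals $\delta_e$, increasing cofinal maps $c_e:\mu\to\delta_e$, and an increasing sequence of models $N_i=\operatorname{cl}(Z_i)$ such that
$$r^*\Vdash\delta_e\in j(S_e)(\dot a_0),\qquad c_e(i)\in N_i\cap\lambda^{+e}\subseteq\delta_e.\tag{4}$$
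Put $\gamma_i=N_i\cap\lambda$. By (2), every $\sim_n$-class is an element of $N_0$.

*The strategy.* Write $x_i=(X_i,r_i,\dot a_i)$. Player I maintains, for $i<\mu$, that $x_i\in N_i$ and that $r_i$ is compatible with $r^*$.

In move 1, Player I plays
$$y_i=\Bigl(X_i\times\Pi_n,\ \ r_i\cup\bigl(r^*\restriction(\gamma_i\times\eta_n)\bigr),\ \ \dot d_i\Bigr),$$
where $\dot d_i$ is the canonical name for $(\dot a_i,\langle c_e(i):e\le l_n\rangle)$. The arrow to $x_i$ is the first projection, and $b_i$ is the second projection. By the closure of $N_i$, we have $y_i\in N_i$.

Suppose Player II answers with $z_i,\pi_i,h_i$. The functions $\pi_i$ and $h_i$ lie in $H(\kappa)\subseteq N_i$, and the $\sim_n$-class $E$ of $z_i$ belongs to $N_i$. The seed $z_i$ witnesses the statement

> there is $x\in E$ such that $\pi_i$ is an arrow $x\to y_i$.

By elementarity there is a witness $x_{i+1}\in N_i$, and Player I plays it. The condition $r_{i+1}$ has domain contained in $\gamma_i\times\eta_n$ and extends the restriction of $r^*$ to that set. It is therefore compatible with $r^*$.

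At a limit $i<\mu$, Player I plays the canonical bound. It belongs to $N_i$ by closure. Its condition is the union of the earlier ones, so it is compatible with $r^*$.

*The last move.* For each $i<\mu$ and $e\le l_n$,
$$r_{i+1}\Vdash c_e(i)\le j(h_i)(\dot a_{i+1})(e)<\delta_e.\tag{5}$$
The first inequality follows from $h_i\ge b_i\circ\pi_i$. For the second, the $\lambda$-chain condition gives an ordinal below $\lambda^{+e}$ that $r_{i+1}$ forces to bound the middle term. By elementarity there is such an ordinal in $N_i$, and by (4) it is below $\delta_e$.

Let $(X,r,\dot a)$ be the canonical bound of $\langle x_i:i<\mu\rangle$. Then $r\cup r^*$ is a condition. Let $X'$ be the set of $\nu\in X$ satisfying (3). Since $\mu<\operatorname{crit}j$, statements (4) and (5) give $r\cup r^*\Vdash\dot a\in j(X')$. Player I plays $x_\mu=(X',r\cup r^*,\dot a)$, with the coordinate projections, and wins. ∎

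## 5. The forcing and its quotient

### The forcing $\mathbb P$

A condition $p$ consists of a natural number $\ell^p$, a tree $T^p$ of finite sequences with root $\emptyset$, and a seed $x^p_s$ and a *label* $f^p_s$ for each $s\in T^p$. The *level* of $s$ is $\ell^p$ plus the length of $s$. We require:

* if $s$ has level $n$, then $x^p_s\in\mathcal S_n$;
* $s^\frown\nu\in T^p$ if and only if $\nu\in D(x^p_s)$;
* $f^p_s$ is a partial function from $\kappa^+$ to $H(\kappa)$ of size at most $\kappa$;
* $s\subseteq t$ implies $f^p_s\subseteq f^p_t$.

The labels play the role of the Cohen parts in [9]. Since $|T^p|\le\kappa$, the union of their domains is bounded in $\kappa^+$.

A *map* $\pi:q\to p$ is a level-preserving function $T^q\to T^p$ such that for every $t\in T^q$:

* $f^q_t\supseteq f^p_{\pi(t)}$;
* there is an arrow $\pi_t:x^q_t\to x^p_{\pi(t)}$ with $\pi(t^\frown\nu)=\pi(t)^\frown\pi_t(\nu)$ for all $\nu\in D(x^q_t)$.

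Put $q\le p$ if there is a map $q\to p$. If also $\ell^q=\ell^p$, we call the map and the extension *direct* and write $q\le^*p$. Maps compose, so these relations are preorders.

For $s\in T^p$, let $p[s]$ be the part of $p$ above $s$, with $s$ as its new root and all levels unchanged. Then $p[s]\le p$. A map $\pi:q\to p$ gives $q[t]\le^*p[\pi(t)]$ for every $t$. It follows that for each $m\ge\ell^p$, the conditions $p[s]$ with $s$ of level $m$ are predense below $p$.

We use three ways of building direct extensions.

**Pulling back.** Suppose that an arrow $\rho_s:y_s\to x^p_s$ is given for every $s\in T^p$. Define $q$ and a direct map $\pi:q\to p$ recursively by
$$\pi(\emptyset)=\emptyset,\quad x^q_t=y_{\pi(t)},\quad f^q_t=f^p_{\pi(t)},\quad\pi(t^\frown\nu)=\pi(t)^\frown\rho_{\pi(t)}(\nu).$$

**Gluing.** Suppose that $\rho:y\to x^p_\emptyset$ is an arrow and that $q^\nu\le^*p[\langle\rho(\nu)\rangle]$ for each $\nu\in D(y)$. Put $y$ and $f^p_\emptyset$ at the root, and put $q^\nu$ above $\langle\nu\rangle$. The result is a direct extension of $p$.

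**Limits.** Let $\langle p_i:i<\zeta\rangle$ have commuting direct maps and root level $\ell$, where $\zeta<\eta_\ell$. We construct a condition $q$, with commuting direct maps to the $p_i$, by recursion on levels. The root is sent to the roots. If $t$ has images $t_i$, then the seeds $x^{p_i}_{t_i}$ form an inverse system. Let $x^q_t$ be any bound for it, and put $f^q_t=\bigcup_if^{p_i}_{t_i}$. The arrows from the bound determine the images of the successors of $t$.

When we construct a sequence of direct extensions, we choose the maps along with the conditions, composing at successor steps. Thus any construction of length less than $\eta_\ell$ can be continued through limits.

Let $\dot z$ be a name for an element of a set $Z\in W$. Say that $p$ *reads $\dot z$ at level $m$*, where $m\ge\ell^p$, if $p[s]$ decides $\dot z$ for every $s$ of level $m$. This property passes to direct extensions and to higher levels.

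**Lemma 6.** Every $p$ has a direct extension that reads $\dot z$ at some level. If $n\ge\ell^p$ and $|Z|<\kappa_n$, the level can be taken to be $n$.

*Proof.* For $s\in T^p$, let $m(s)$ be the least level at which some direct extension of $p[s]$ reads $\dot z$. Put $m(s)=\infty$ if there is none. By Lemma 4(a), choose an arrow $\rho_s:y_s\to x^p_s$ such that $m(s^\frown\rho_s(\nu))$ does not depend on $\nu$. If this constant is finite, gluing shows that $m(s)$ is finite.

Suppose $m(\emptyset)=\infty$, and pull back along the $\rho_s$ to obtain $p'$. Every node of $p'$ maps to a node $s$ with $m(s)=\infty$. Choose $q\le p'$ deciding $\dot z$. Then $q\le^*p[s]$ for one of these nodes $s$, which is a contradiction. This proves the first assertion.

Now suppose that $|Z|<\kappa_n$ and that $q$ reads $\dot z$ at level $m+1$, where $m\ge n$. At each node of level $m$, apply Lemma 4(a) to the values decided at its successors. Pull back along the resulting arrows, using identity arrows at the other nodes. By predensity, the new condition reads $\dot z$ at level $m$. Repeat until level $n$ is reached. ∎

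Let $G$ be $\mathbb P$-generic over $W$, and put $F=\bigcup_{p\in G}f^p_\emptyset$. This is a function from $\kappa^+$ to $H(\kappa)^W$. To see that it is total, fix $\alpha$ and $p$. If $\alpha$ is in the domain of some $f^p_s$, pass to $p[s]$. Otherwise add $(\alpha,0)$ to every label. Write
$$F^\alpha=\langle F(\alpha+n):n<\omega\rangle.$$

**Lemma 7.** The forcing $\mathbb P$ adds no bounded subsets of $\kappa$ and preserves $\kappa^+$. Every $\omega$-sequence of elements of $H(\kappa)$ in $W[G]$ equals $F^\alpha$ for some $\alpha<\kappa^+$.

*Proof.* Given $\xi<\kappa$ and a condition, first extend the condition so that its root level $\ell$ satisfies $\eta_\ell>\xi$. By Lemma 6 and the limit construction, one direct extension decides all the membership statements for a given name for a subset of $\xi$.

Similarly, one direct extension reads each value of a given name for a function $\xi\to\kappa^+$. This leaves at most $\kappa$ possible values, so the function is bounded. Since $\kappa$ is singular, $\kappa^+$ is preserved.

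For the last assertion, take a direct extension that reads the $n$th term of the sequence at some level $k_n$, for every $n$. Choose $\alpha$ above the domains of all its labels. At each node of level at least $k_n$, extend the label by sending $\alpha+n$ to the decided value. The resulting condition forces the sequence to be $F^\alpha$. ∎

### The quotient

Following [9, Definition 3.2], put $p\equiv q$ if $p$ and $q$ have the same root level, tree and labels, and there are natural numbers $k_n\to\infty$ such that
$$x^p_s\sim_{k_n}x^q_s\quad\text{whenever $s$ has level $n$.}$$
The next lemma corresponds to [9, Lemma 3.5].

**Lemma 8.** If $p\equiv q$ and $p'\le p$, then there are $p''\le p'$ and $q''\le q$ with $p''\equiv q''$.

*Proof.* Choose $p''\le p'$ such that $k_n\ge1$ for all $n\ge\ell^{p''}$, and fix a map $\pi:p''\to p$. For each node $t$ of $p''$ of level $n$, the definition of $\sim_{k_n}$ gives a seed $y_t\sim_{k_n-1}x^{p''}_t$ such that $\pi_t$ is an arrow $y_t\to x^q_{\pi(t)}$.

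Replace each $x^{p''}_t$ by $y_t$, and call the result $q''$. Since $D(y_t)=D(x^{p''}_t)$, this is a condition with the same tree. The function $\pi$ is a map $q''\to q$, and $p''\equiv q''$ because $k_n-1\to\infty$. ∎

Call a subset of $\mathbb P$ *invariant* if it is closed under $\equiv$. If $U$ is open and invariant, then Lemma 8 shows that
$$U^\perp=\{p:\text{no extension of $p$ lies in }U\}$$
is invariant. Intersections of invariant sets are also invariant. Hence the invariant regular open sets form a complete subalgebra $\mathbb B$ of the regular open algebra of $\mathbb P$.

Our final model is the extension $W^*\subseteq W[G]$ of $W$ by the $\mathbb B$-generic filter induced by $G$.

The Boolean value of a bounded formula about $\mathbb B$-names lies in $\mathbb B$. Consequently,
$$\text{equivalent conditions force the same bounded statements about $\mathbb B$-names.}\tag{6}$$
For any $\alpha$ and $v$, the set $U=\{p:(\alpha,v)\in f^p_\emptyset\}$ is open and invariant. The Boolean value of $F(\alpha)=v$ is $U^{\perp\perp}\in\mathbb B$. So $F$ has a $\mathbb B$-name $\dot F$.

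**Lemma 9.** The model $W^*$ has the same cardinals and the same bounded subsets of $\kappa$ as $W$, and it satisfies GCH.

*Proof.* Let $u(p)$ be the least member of $\mathbb B$ containing $p$. These elements are dense in $\mathbb B$. The value $u(p)$ depends only on the root level, the tree, the labels, and the $\sim_n$-classes of the seeds at each level $n$. By (2) and GCH, there are at most $\kappa^+$ possibilities for these data. Hence $\mathbb B$ preserves cardinals above $\kappa^+$, and it preserves GCH at and above $\kappa^+$.

Lemma 7 handles the cardinals up to $\kappa^+$ and the bounded subsets of $\kappa$. Every subset of $\kappa$ is determined by an $\omega$-sequence of its initial segments, and hence by some $F^\alpha$. Since $F\in W^*$, we have $2^\kappa=\kappa^+$ in $W^*$. ∎

## 6. Proof of Theorem A

We verify the hypothesis of Lemma 2 for $K$ in $W^*$. Let $\mu<\kappa$ be uncountable and regular. Let $\dot S$ and $\dot\Phi$ be $\mathbb B$-names, and suppose $p$ forces that in $W^*$ they are a stationary sequence and a function as in that lemma. Extend $p$ so that its root level $\ell$ satisfies $\eta_\ell>\mu$.

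**Reading the stationary sets.** For $n\ge\ell$, the tuple $\langle\dot S_{\kappa_n^{+e}}:e\le l_n\rangle$ is forced to belong to $W$, by Lemma 7. It has at most $2^{\tau_n}$ possible values. By (1), Lemma 6 and the limit construction, there is $p_0\le^*p$ that reads this tuple at level $n+1$ for every $n\ge\ell$.

Let $s$ be a node of $p_0$ of level $n$. For $\nu\in D(x^{p_0}_s)$, let $S^s_e(\nu)$ be the value of $\dot S_{\kappa_n^{+e}}$ decided by $p_0[s^\frown\nu]$. This is a stationary subset of $\kappa_n^{+e}\cap\operatorname{cof}(\mu)$ in $W$. By Lemma 5, fix a winning strategy for Player I in
$$\mathcal G_s=\mathcal G(x^{p_0}_s,S^s).$$

**The construction.** In $W$ we construct conditions $\langle p_i:i\le\mu\rangle$ with commuting direct maps, and ordinals $\langle\alpha_i:i<\mu\rangle$.

To each node $t$ of $p_i$, with image $s$ in $p_0$, we attach a play of $\mathcal G_s$ up to the choice of $x_i$, in which Player I follows the fixed strategy. For $k\le i$, the seed $x_k$ of this play is the seed at the image of $t$ in $p_k$, and the arrows are those given by the maps. The play at $t$ extends the plays at its images.

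We also arrange that $p_{i+1}$ forces
$$\dot F^{\alpha_i}\in\prod_n\Pi_n,\quad\text{and}\quad\dot F^{\alpha_i}(n)\ge\dot\Phi(\langle\dot F^{\alpha_k}:k<i\rangle)(n)\ \text{ for all }n\ge\ell,\tag{$\sigma_i$}$$
where the inequality is coordinatewise.

Given $p_i$, we carry out round $i$ at all nodes simultaneously.

*Move 1.* At each node $t$ of $p_i$, the strategy supplies an arrow $y_t\to x^{p_i}_t$ and a function $D(y_t)\to\Pi_n$. Pull back along these arrows to obtain $q\le^*p_i$. Each node $u$ of $q$ inherits from its image a play and a function $b_u:D(x^q_u)\to\Pi_n$.

*Move 2.* Since $|\Pi_n|<\kappa_{n+1}$, there are $q'$ and a direct map $\pi:q'\to q$ such that, for every $n\ge\ell$, the condition $q'$ reads $\dot\Phi(\langle\dot F^{\alpha_k}:k<i\rangle)(n)$ at level $n+1$.

Let $v$ be a node of $q'$ of level $n$, and let $\nu\in D(x^{q'}_v)$. Define $h_v(\nu)\in\Pi_n$ to be the coordinatewise maximum of $b_{\pi(v)}(\pi_v(\nu))$ and the value decided at $v^\frown\nu$.

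Choose $\alpha_i$ above the domains of all labels of $q'$, and extend the labels as follows. For $n<\ell$, every label sends $\alpha_i+n$ to the zero tuple in $\Pi_n$. For $v$ of level $n\ge\ell$, every label at or above $v^\frown\nu$ sends $\alpha_i+n$ to $h_v(\nu)$. Call the resulting condition $q''$. By predensity, $q''\Vdash\sigma_i$.

*Move 3.* For each node $v$ of $q''$, regard $x^{q''}_v$, $\pi_v$ and $h_v$ as Player II's move in the play inherited from $\pi(v)$. If $v$ has level $n$, the strategy returns a seed $x_v\sim_nx^{q''}_v$ for which $\pi_v$ is still an arrow into $x^q_{\pi(v)}$. Replace each $x^{q''}_v$ by $x_v$, keeping the tree and the labels. This defines $p_{i+1}$ and the plays attached to its nodes.

The function $\pi$ is a direct map $p_{i+1}\to q$, so composition gives a direct map $p_{i+1}\to p_i$. Moreover, $p_{i+1}\equiv q''$, with $k_n=n$. By (6), $p_{i+1}\Vdash\sigma_i$.

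*Limit stages.* At a limit $i\le\mu$, use the limit construction of Section 5. The plays at the images of a node extend one another, so their union is a play that follows the strategy. At that node, use the bound that the strategy prescribes.

**Conclusion.** The condition $p_\mu$ forces every $\sigma_i$. Let $t$ be one of its nodes, of level $n$ and with image $s$ in $p_0$. Let $\nu\in D(x^{p_\mu}_t)$. In the notation of the play attached to $t$, the condition $p_\mu[t^\frown\nu]$ forces
$$\dot F^{\alpha_i}(n)=h_i(\nu_{i+1})\quad(i<\mu),\qquad\dot S_{\kappa_n^{+e}}=S^s_e(\nu_0)\quad(e\le l_n).$$
Player I wins this play. By (3) and predensity,
$$p_\mu\Vdash\ \sup_{i<\mu}\dot F^{\alpha_i}(n)(e)\in\dot S_{\kappa_n^{+e}}\quad\text{for all }n\ge\ell\text{ and }e\le l_n.$$

Since $\langle\alpha_i:i<\mu\rangle\in W$, the sequence $\vec g=\langle F^{\alpha_i}:i<\mu\rangle$ belongs to $W^*$. The condition $p_\mu$ forces that it satisfies the requirements of Lemma 2. By density, the hypothesis of Lemma 2 holds in $W^*$ for every $\mu$ and every stationary sequence of cofinality $\mu$ on $K_\mu$.

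A stationary sequence of cofinality $\mu$ on $L=\{\omega_k:k\in A,\ \omega_k>\mu\}$ extends to $K_\mu$ by putting $S_\theta=\theta\cap\operatorname{cof}(\mu)$ at the other coordinates. By Lemma 2, the original sequence is tightly stationary. Together with Lemma 9, this proves Theorem A. ∎

## 7. Proof of Theorem B

We use the same forcing with seeds from short extenders. Put $W=V$, $\eta_n=\tau_n=\kappa_n$, and $\lambda_n=\kappa_n^{+n+2}$. Then (1) holds and $H(\lambda_n^+)\subseteq M_n$.

**Seeds.** A seed of level $n$ is now a pair $x=(X,a)$ with $X\in H(\kappa_n^+)$ and $a\in j_n(X)\cap H(\lambda_n^+)$. Again $D(x)=X$. An arrow $(Y,b)\to(X,a)$ is a function $\pi:Y\to X$ with $j_n(\pi)(b)=a$.

Lemma 4 holds for these seeds. For (a), restrict to the fibre of $c$ over $j_n(c)(a)$. For (b), use the inverse limit and the point $\langle a_i:i<\zeta\rangle\in H(\lambda_n^+)\subseteq M_n$. The count (2) also holds. In particular, $\sim_n$ has at most $\kappa_n^{+n+1}<\lambda_n$ classes.

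Section 5 used only Lemma 4, the count (2), GCH, and the fact that each $D(x)$ is a nonempty member of $H(\kappa)$. It therefore applies unchanged. We obtain $\mathbb P$, $F$ and $W^*$ satisfying Lemmas 6–9.

**The game.** The cardinal to be controlled now depends on the Prikry point. The data are an uncountable regular $\mu<\kappa_n$, a seed $x_0=(X_0,a_0)$, and functions $\theta$ and $S$ on $X_0$ such that:

* each $\theta(\nu)$ is a regular cardinal in $(\mu,\kappa_n)$, and $j_n(\theta)(a_0)=\lambda_n$;
* each $S(\nu)\subseteq\theta(\nu)\cap\operatorname{cof}(\mu)$ is stationary.

The rules are as before, except that the values of $b_i$ and $h_i$ at a point with image $\nu_0\in X_0$ are ordinals below $\theta(\nu_0)$. Player I wins if $\sup_ih_i(\nu_{i+1})\in S(\nu_0)$ for every $\nu\in D(x_\mu)$.

Player I again has a winning strategy. Since $\mathcal P(\lambda_n)\subseteq M_n$, the set $j_n(S)(a_0)$ is a stationary subset of $\lambda_n\cap\operatorname{cof}(\mu)$ in $V$. Let $\operatorname{cl}(Z)$ be the least elementary submodel of $(H(\chi),\in,<_\chi)$ that is closed under sequences of length less than $\kappa_n$ and includes
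$$Z\cup H(\kappa_n^+)\cup\kappa_n^{+n+1}\cup\{\lambda_n,\ \mathcal S_n,\ x_0,\ j_n\restriction H(\kappa_n^+)\}.$$
By GCH, it has size less than $\lambda_n$ whenever $Z$ does. It contains every $\sim_n$-class. Lemma 1 gives $\delta\in j_n(S)(a_0)$, an increasing cofinal $c:\mu\to\delta$, and increasing models $N_i$ with $c(i)\in N_i\cap\lambda_n\subseteq\delta$.

Given $x_i=(X_i,a_i)\in N_i$, Player I plays
$$y_i=\bigl(\{(\nu,\xi):\nu\in X_i,\ \xi<\theta(\nu_0)\},\ (a_i,c(i))\bigr)\in N_i,$$
with the two projections as the arrow and as $b_i$. In move 3, Player I chooses $x_{i+1}\in N_i$ by elementarity, as in Lemma 5. At limits below $\mu$, Player I plays the canonical bound.

For each $i$, the ordinal $j_n(h_i)(a_{i+1})$ belongs to $N_i\cap\lambda_n$ and is at least $c(i)$. These ordinals therefore have supremum $\delta$. So at stage $\mu$ the canonical bound can be restricted to the points satisfying the winning condition, and Player I wins.

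**The cardinals.** Let $Y_n$ be the set of cardinals in $(\kappa_{n-1},\kappa_n)$, where $\kappa_{-1}=\omega$. Let $p^*$ have root level $0$ and the seed $(Y_n,\kappa_n)$ at every node of level $n$. Give the node $\langle\rho_0,\dots,\rho_{n-1}\rangle$ the label $\langle\rho_k^{+k+2}:k<n\rangle$.

Take $G$ with $p^*\in G$. Put $\theta_n=F(n)$ and $K=\{\theta_n:n<\omega\}$. Then $K\in W^*$ is a set of regular cardinals cofinal in $\kappa$.

Carry out the construction of Section 6 below $p^*$, with $\ell$ so large that $\kappa_{\ell-1}>\mu$. The name $\dot S_{\theta_n}$ has at most $2^{\kappa_n}<\kappa_{n+1}$ possible values, so $p_0$ can be chosen to read it at level $n+1$. Fix a map $\pi:p_0\to p^*$. For a node $s$ of $p_0$ of level $n$, put
$$\theta^s(\nu)=\pi_s(\nu)^{+n+2}.$$
Then $p_0[s^\frown\nu]$ forces $\theta_n=\theta^s(\nu)$. If $x^{p_0}_s=(X,a)$, then $j_n(\pi_s)(a)=\kappa_n$, so $j_n(\theta^s)(a)=\lambda_n$. Thus $\theta^s$ and the decided stationary sets are data for the game just described. Use this game as $\mathcal G_s$.

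In Move 2, the $n$th coordinate of the value of $\dot\Phi$ is an ordinal below $\kappa_n$, so it can be read at level $n+1$. The value decided at $v^\frown\nu$ is below $\theta^s(\nu_0)$, where $s^\frown\nu_0$ is the image of $v^\frown\nu$ in $p_0$. Hence $h_v$ is a legal move. The rest of the construction and its conclusion are unchanged, with $\theta_n$ in place of $\Pi_n$.

Lemma 2 now gives $\mathrm{TS}(K)$ in $W^*$, and Lemma 9 gives the preservation statements. ∎

## 8. A remaining question

The proof of Theorem A omits one cardinal between consecutive blocks. This is used to lift the embeddings in Lemma 3. It is also used, through (1), to read the stationary sets of a block before the next block begins. We do not know whether $\mathrm{TS}(\{\omega_n:n<\omega\})$ is consistent.

## References

1. D. Adolf and O. Ben-Neria, *Rudin–Keisler capturing and mutual stationarity at successors of singulars*, arXiv:2212.10686.
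2. J. E. Baumgartner, *On the size of closed unbounded sets*, Ann. Pure Appl. Logic 54 (1991), 195–227.
3. O. Ben-Neria, *On singular stationarity I (mutual stationarity and ideal-based methods)*, Adv. Math. 356 (2019), 106790.
4. O. Ben-Neria, *On singular stationarity II (tight stationarity and extenders-based methods)*, arXiv:1710.02713.
5. W. Chen, *Some results on tight stationarity*, Ph.D. thesis, University of California, Los Angeles.
6. W. Chen and I. Neeman, *On the relationship between mutual and tight stationarity*, Ann. Pure Appl. Logic.
7. J. Cummings, M. Foreman and M. Magidor, *Canonical structure in the universe of set theory: part two*, Ann. Pure Appl. Logic 142 (2006), 55–75.
8. M. Foreman and M. Magidor, *Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$*, Acta Math. 186 (2001), 271–300.
9. M. Gitik, *Blowing up the power of a singular cardinal*, arXiv preprint, April 1994; Ann. Pure Appl. Logic 80 (1996), 17–33. Numbering follows the preprint.
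10. M. Magidor, *On the role of supercompact and extendible cardinals in logic*, Israel J. Math. 10 (1971), 147–157.
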